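\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}[1]{\left\|#1\right\|_{\mathrm{TV}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\BN}{BN}

\title{Geometric ergodicity of deep random networks\\ with batch normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hidden representations of a random neural network with batch normalization
form a Markov chain indexed by the depth. Joudaki, Daneshmand and Bach
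conjectured that this chain is geometrically ergodic. We prove this, for any
batch size and all large widths, when the activation is a leaky rectifier, and
we disprove it for the rectifier itself. We also prove it for the hyperbolic
tangent and similar odd activations when the mean subtraction is omitted. For
nearly linear activations, the rate of convergence in total variation does not
depend on the width.
\end{abstract}

{\footnotesize
\noindent\textbf{AMS-MSC.} 60J05 ; 60B20 ; 68T07
\tableofcontents
}

\section{Introduction and main results}

Batch normalization \cite{IS} is a standard component of deep neural networks.
A batch of $n$ inputs goes through the network together. At each neuron, the $n$
values are centred and rescaled to unit variance before the activation function
$\phi$ is applied. Before training, the weights of the successive layers are
independent, so that the representations of the batch form a Markov chain.

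Let $n\geq3$ be the batch size and $d$ the width. The network is
\emph{centred} if we take $E=\{x\in\dR^n:\sum_ix_i=0\}$, and \emph{uncentred} if
we take $E=\dR^n$. The first case is the usual one. The second, where the mean
is not subtracted, is the model of \cite{DJB,M}. Let $P$ be the orthogonal
projection on $E$, $m=\dim E$ and $\BN(x)=\sqrt n\,Px/|Px|$. The representations
$h_\ell\in\dR^{d\times n}$ and their Gram matrices are given by
\[
h_{\ell+1}=W_\ell\,\phi(\BN(h_\ell)),\qquad
G_\ell=\frac1d\,\phi(\BN(h_\ell))^\top\phi(\BN(h_\ell)),
\]
where $\BN$ acts on each row, $\phi$ acts on each entry, and the $d\times d$
matrices $W_\ell$ have independent $\cN(0,1/d)$ entries.

Given $h_\ell$, the rows of $h_{\ell+1}$ are independent with law
$\cN(0,G_\ell)$. After normalization, their law depends only on
$\Sigma_\ell=PG_\ell P/\tr(PG_\ell P)$. Hence $(\Sigma_\ell)_{\ell\geq0}$ is a
Markov chain on the compact set $\cS$ of positive semidefinite matrices with
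trace $1$ and range in $E$. Its kernel $K$ sends $\Sigma$ to the law of
$S/\tr S$, where
\begin{equation}\label{eq:S}
S=\frac1d\sum_{k=1}^d\psi(z^k)\psi(z^k)^\top,\qquad
\psi(z)=P\phi\big(\sqrt n\,z/|z|\big),
\end{equation}
and $z^1,\dots,z^d$ are independent with law $\cN(0,\Sigma)$. When $d\to\infty$,
one gets the \emph{mean field map}
\[
T(\Sigma)=\frac{F(\Sigma)}{\tr F(\Sigma)},\qquad
F(\Sigma)=\dE\big[\psi(z)\psi(z)^\top\big],\quad z\sim\cN(0,\Sigma).
\]
Two equal inputs remain equal forever, so that uniqueness of the invariant law
can only be expected for nondegenerate batches. We write $\lambda(\Sigma)$ for
the smallest eigenvalue of $\Sigma$ on $E$, and
$\cS^\circ=\{\Sigma\in\cS:\lambda(\Sigma)>0\}$.

The mean field map was introduced in \cite{Y}, where its global convergence is
proved for the linear activation. At finite width, \cite{DK} gives a lower bound
on the average rank in linear networks. For these networks, \cite{DJB} shows
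that $\Sigma_\ell$ comes within $O(d^{-1/2})$ of a multiple of the identity,
under the assumption that $\lambda(\Sigma_\ell)$ stays bounded below at all
depths. Linear networks with orthogonal weights are treated in \cite{M}. For
nonlinear activations, Joudaki, Daneshmand and Bach \cite{JDB} compare the
network with its mean field limit uniformly in the depth. Their bounds assume
that the chain is geometrically ergodic (Assumption~1 of \cite{JDB}), a property
which they conjecture and leave open. We know of no earlier proof of it for a
nonlinear activation.

The difficulty lies at the boundary of $\cS$. Products of Gaussian matrices
drive the rank down to one, and one has to show that the normalization pushes
the chain away from \emph{every} singular matrix. Two definitions are needed to
state the results.

\begin{defi}
The \emph{total variation distance} $\TV{\nu-\tilde\nu}$ is the minimum of
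$\dP(X\neq\tilde X)$ over all pairs with $X\sim\nu$ and $\tilde X\sim\tilde\nu$.
The chain is \emph{geometrically ergodic} if there are a law $\pi$, a finite
function $M$ and $r<1$ such that $\TV{K^\ell(\Sigma,\cdot)-\pi}\leq M(\Sigma)r^\ell$
for all $\Sigma\in\cS^\circ$ and $\ell\geq0$.
\end{defi}

\begin{defi}
Let $I=[-\sqrt n,\sqrt n]$. An activation is \emph{admissible} if it is $C^1$ on
$I$ with $\phi(0)=0$ and $\phi'>0$, or if the network is centred and $\phi$ is a
\emph{leaky rectifier}, that is $\phi(x)=\max(x,\tau x)$ with $0<\tau<1$.
\end{defi}

Our first result gives geometric ergodicity, together with a bound on the
conditioning which is uniform in the depth and in the width. The number
$\delta_n>0$ below depends only on $n$.

\begin{thm}\label{th:ergodic}
Assume that one of the following holds.
\begin{itemize}
\item[(a)] The network is centred and $\phi$ is a leaky rectifier.
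\item[(b)] The network is uncentred, and $\phi$ is odd, real analytic and not a
polynomial, with $\phi'>0$ and $|\phi(x)|\leq\phi'(0)|x|$. Examples are $\tanh$,
$\arctan$ and $\mathrm{erf}$.
\item[(c)] The activation is admissible and $|\phi'-1|\leq\delta_n$ on $I$.
\item[(d)] The activation is admissible and $m\leq3$.
\end{itemize}
Then there are $d_0$, $C$ and $\rho<1$, depending only on $n$ and $\phi$, with
the following property. For $d\geq d_0$, the chain has a unique invariant law
$\pi_d$ on $\cS^\circ$, and for all $\Sigma\in\cS^\circ$ and $\ell\geq0$,
\begin{align}
\dE_\Sigma\big[\lambda(\Sigma_\ell)^{-2}\big]
&\leq C\big(1+\rho^\ell\lambda(\Sigma)^{-2}\big),\label{eq:moment}\\
\TV{K^\ell(\Sigma,\cdot)-\pi_d}
&\leq C\lambda(\Sigma)^{-2}\big(1-e^{-Cd}\big)^\ell.\label{eq:tv}
\end{align}
\end{thm}

The second result removes the dependence of the rate on the width. Say that $T$
is \emph{globally stable} if it has a fixed point $\Sigma_*\in\cS^\circ$ which
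attracts every orbit in $\cS^\circ$, and at which its differential has spectral
radius less than $1$. For matrices, $|\cdot|$ is the Frobenius norm.

\begin{thm}\label{th:uniform}
In case (c), the map $T$ is globally stable. In any case of
Theorem~\ref{th:ergodic} in which $T$ is globally stable, there are $d_0$, $C$
and $\alpha>0$, depending only on $n$ and $\phi$, such that for $d\geq d_0$,
$\Sigma\in\cS^\circ$ and $\ell\geq0$,
\[
\TV{K^\ell(\Sigma,\cdot)-\pi_d}\leq\frac{C\sqrt d}{\lambda(\Sigma)}\,e^{-\alpha\ell}
\quad\text{and}\quad
\dE_\Sigma|\Sigma_\ell-\Sigma_*|\leq
\frac{C}{\lambda(\Sigma)}\,e^{-\alpha\ell}+\frac C{\sqrt d}.
\]
\end{thm}

For linear networks, the second inequality is the orthogonalization bound of
\cite{DJB} without its assumption on the singular values, although we do not
track the dependence on $n$. Our last result shows that the conjecture fails at
the slope $\tau=0$. It is thus settled for the whole family $\max(x,\tau x)$,
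$0\leq\tau\leq1$, at large width.

\begin{thm}\label{th:relu}
Let the network be centred, $\phi(x)=\max(x,0)$ and $d\geq1$. From any initial
state, the chain is absorbed at a matrix of rank one, in mean time at most
$(n-2)6^d$. The law of this matrix is not the same for all
$\Sigma_0\in\cS^\circ$. In particular, the chain is not geometrically ergodic.
\end{thm}

\begin{rem}
The law of $h_{\ell+2}$ is the image of the law of $\Sigma_\ell$ by a fixed
Markov kernel, so the total variation bounds pass to the representations. In
Theorems~\ref{th:ergodic} and~\ref{th:uniform}, Lebesgue almost every input $h_0$
gives $\Sigma_0\in\cS^\circ$, by Lemma~\ref{le:ball}.

Assumption~1 of \cite{JDB} is written without a prefactor $M(\Sigma)$, and
Doeblin's condition is suggested there as a way to prove it. The prefactor
cannot be avoided. Indeed, $K$ is weakly continuous on $\cS$ and preserves the
closed set of matrices whose first two columns are equal, which $\pi_d$ does not
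charge. Thus $\sup_{\Sigma\in\cS^\circ}\TV{K^\ell(\Sigma,\cdot)-\pi_d}=1$ for
every $\ell$.
\end{rem}

\begin{rem}
In a centred network, an affine change of $\phi$ does not modify $K$. Case (c)
therefore contains $x\mapsto\sigma(\gamma x)$ for any $C^1$ function $\sigma$ with
$\sigma'(0)\neq0$ and any small enough gain $\gamma$. We do not settle the case
of centred networks with $n\geq5$ and an activation such as $\tanh$ at unit gain.
Proposition~\ref{pr:drift} gives a sufficient condition for it which involves
only the mean field map. Note also that $d_0$ is obtained by compactness and is
not explicit.
\end{rem}

Section~\ref{se:moments} bounds the negative moments of $\lambda(\Sigma_\ell)$
under an expansion condition at the singular matrices. This condition is checked
in Section~\ref{se:expansion}. Theorems~\ref{th:ergodic} and~\ref{th:uniform}
are proved in Section~\ref{se:tv}, and Theorem~\ref{th:relu} in
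Section~\ref{se:relu}.

\section{Moment estimates}\label{se:moments}

Until Section~\ref{se:relu}, the activation is admissible. The positive constants
$c$ and $C$ depend only on $n$ and $\phi$, and may change from line to line. For
$z\in E\setminus\{0\}$, we write $\hat z=z/|z|$ and $u=\sqrt n\,\hat z$. Let
$\Omega=E\setminus\{0\}$ if $\phi$ is $C^1$, and
$\Omega=\{z\in E:z_i\neq0\text{ for all }i\}$ for a leaky rectifier. On $\Omega$,
the map $\psi$ is $C^1$, with differential
\begin{equation}\label{eq:J}
J(z)=\frac{\sqrt n}{|z|}\,PD\,(P-\hat z\hat z^\top),\qquad
D=\diag\big(\phi'(u_1),\dots,\phi'(u_n)\big).
\end{equation}
Since $u\cdot\psi(z)=\sum_iu_i\phi(u_i)\geq c$, we have $c\leq|\psi|\leq C$. It
follows that $F$ and $T$ are continuous on $\cS$, and that for all $\Sigma\in\cS$,
\begin{equation}\label{eq:lln}
\dE_\Sigma|S-F(\Sigma)|^2+\dE_\Sigma|\Sigma_1-T(\Sigma)|^2\leq C/d.
\end{equation}

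\subsection{Negative moments after one layer}

We first show that a single layer is unlikely to reduce $\lambda$ by a large
factor. Let $\Psi(z)=|z|\psi(z)$.

\begin{lem}\label{le:ball}
The differential of $\Psi$ is invertible on $E$ at every point of $\Omega$.
Moreover, if $g\sim\cN(0,P)$, then for any $y\in E$, any unit vector $b\in E$ and
any $\eps,t>0$,
\[
\dP\big(|b\cdot\Psi(y+\sqrt\eps\,g)|\leq t\sqrt\eps\big)\leq Ct.
\]
\end{lem}

\begin{proof}
The differential sends $\hat z$ to $\psi(z)$, and any $w\in E$ orthogonal to $z$
to $\sqrt n\,PDw$. As $PD$ is invertible on $E$, it is enough to check that the
solution $w\in E$ of $PDw=P\phi(u)$ satisfies $u\cdot w\neq0$. In the uncentred
case, $w_i=\phi(u_i)/\phi'(u_i)$ has the sign of $u_i$. In the centred case,
$w_i=(\phi(u_i)-s)/\phi'(u_i)$ for some $s$. The relation $\sum_iw_i=0$ forces
$s=\phi(a)$ with $a$ between $\min_iu_i$ and $\max_iu_i$. Then
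$u\cdot w=\sum_i(u_i-a)w_i>0$.

For a leaky rectifier, $b\cdot\Psi(z)=\sqrt n\,b\cdot\phi(z)$ increases at rate at
least $\tau$ in the direction $b$. The bound follows by conditioning on the
component of $g$ orthogonal to $b$.

If $\phi$ is $C^1$, the differential $d\Psi$ is continuous and homogeneous of
degree $0$, and its singular values are at least some $2c$. Cover
$E\setminus\{0\}$ by finitely many open convex cones, each containing a point $x$
such that $|d\Psi-d\Psi(x)|\leq c$ on the cone. On such a cone, $b\cdot\Psi$
increases at rate at least $c$ in the direction of $d\Psi(x)^\top b$. A line meets
the cone in an interval, so the same conditioning applies. It remains to sum over
the cones.
\end{proof}

\begin{lem}\label{le:four}
If $d\geq17m$ and $\Sigma\in\cS^\circ$, then
$\dE_\Sigma\big[(\lambda(\Sigma)/\lambda(\Sigma_1))^4\big]\leq C$. In particular,
the chain stays in $\cS^\circ$.
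\end{lem}

\begin{proof}
Let $\eps=\lambda(\Sigma)$. Each $z^k$ can be written $y+\sqrt\eps\,g$ with
$y\sim\cN(0,\Sigma-\eps P)$ independent of $g$. Let $s$ be the smallest singular
value, on $E$, of the matrix with rows $\Psi(z^1),\dots,\Psi(z^m)$. We use the
standard bound (see \cite{RV}) that $s\sqrt m$ is at least the smallest distance
from a row to the span of the others. Apply Lemma~\ref{le:ball} to each row, with
$b$ orthogonal to the other rows. This gives $\dP(s\leq t\sqrt\eps)\leq Ct$.

The block $B=\sum_{k\leq m}\psi(z^k)\psi(z^k)^\top$ satisfies
$\lambda(B)\geq s^2/\max_{k\leq m}|z^k|^2$. Since $\dE|z^k|^2=1$, we get for $t\leq1$
\[
\dP(\lambda(B)\leq t\eps)\leq\dP(s^2\leq\sqrt t\,\eps)+m\sqrt t\leq Ct^{1/4}.
\]
For a sum $B'$ of $17$ independent blocks, the bound becomes $Ct^{17/4}$, so that
$\dE[(\eps/\lambda(B'))^4]\leq C$. The sum in \eqref{eq:S} contains at least
$d/(34m)$ disjoint copies of $B'$. We conclude by the superadditivity of
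$\lambda$, the convexity of $x\mapsto x^{-4}$ and the bound $\tr S\leq C$.
\end{proof}

\subsection{Bounds which are uniform in the depth}

By \eqref{eq:lln}, a wide network is close to $T(\cS)$ after one layer. On this
set, the kink of the rectifier is harmless.

\begin{lem}\label{le:image}
Let $\phi$ be a leaky rectifier, $\Sigma\in T(\cS)$ and $z\sim\cN(0,\Sigma)$. Then
$z\in\Omega$ almost surely. If moreover $\Sigma$ has rank at least $3$ and
$z_i=tz_j$ almost surely, then $t=1$.
\end{lem}

\begin{proof}
Write $\Sigma=T(\Gamma)$ and $\phi(x)=a_1x+a_2|x|$, with $a_1,a_2>0$. With
$\mu(y)=\frac1n\sum_k|y_k|$, we have
\[
\Psi_i(y)=\sqrt n\,\big(a_1y_i+a_2(|y_i|-\mu(y))\big).
\]
An almost sure linear relation between the $z_i$ is also satisfied by the
functions $\Psi_i$ on the range of $\Gamma$, hence by their odd parts and by their
even parts. The relation $z_i=0$ would give $y_i=0$ and $|y_i|=\mu(y)$, which is
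absurd. The relation $z_i=tz_j$ gives $y_i=ty_j$ and
$(|t|-t)|y_j|=(1-t)\mu(y)$. If $t\neq1$, then $y\mapsto y_j$ is injective on the
range of $\Gamma$, which is therefore a line. On this line $\psi$ takes two
values, so $\Sigma$ has rank at most $2$.
\end{proof}

The next condition says that a small noise added to a singular state is
amplified in all the directions which the nonlinearity does not fill by itself.

\begin{defi}
The activation is \emph{expanding} if there is a continuous map $Q$, from $\cS$ to
the positive definite operators on $E$, such that for every singular
$\Sigma\in T(\cS)$ and every unit vector $b\in E$ with $F(\Sigma)b=0$,
\begin{equation}\label{eq:expand}
\dE\big[b^\top J(z)\,Q(\Sigma)\,J(z)^\top b\big]>
\tr F(\Sigma)\;b^\top Q(T(\Sigma))\,b,\qquad z\sim\cN(0,\Sigma).
\end{equation}
Here singular means $\lambda(\Sigma)=0$, and the left-hand side may be infinite.
\end{defi}

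As in the theory of stochastic persistence \cite{B}, expansion at the boundary
yields a Lyapunov function. We need its constants to be independent of the width.

\begin{prop}\label{pr:drift}
If $\phi$ is expanding, there are $d_0$, $\rho<1$ and a function $V$ on
$\cS^\circ$ such that $c\lambda^{-2}\leq V\leq C\lambda^{-2}$ and
$KV\leq\rho V+C$ for all $d\geq d_0$.
\end{prop}

\begin{proof}
Let $\kappa(\Sigma)=\max\{\eps:\Sigma\succeq\eps Q(\Sigma)\}$, so that
$c\lambda\leq\kappa\leq C\lambda$. Set $R=\kappa(\Sigma_0)/\kappa(\Sigma_1)$. By
Lemma~\ref{le:four}, $\dE R^4\leq A^2$ for some constant $A\geq1$.

\emph{Step 1.} Consider a sequence of widths $d\to\infty$ and of initial states
$\Sigma_0\in\cS^\circ$ converging to a singular $\Sigma\in T(\cS)$. We claim that
there is $\eta>0$ such that, along this sequence,
\begin{equation}\label{eq:claim}
\dP\big(\kappa(\Sigma_1)\geq(1+\eta)\kappa(\Sigma_0)\big)\to1.
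\end{equation}
Let $\chi(y,\xi)\in[0,1]$ be continuous, even in $\xi$, with compact support in
$\Omega\times E$. Set
\[
H=\dE\big[\chi(y,\xi)\,J(y)\,\xi\xi^\top J(y)^\top\big],
\]
where $y\sim\cN(0,\Sigma)$ and $\xi\sim\cN(0,Q(\Sigma))$ are independent. We have
$y\in\Omega$ almost surely, by Lemma~\ref{le:image} in the case of a rectifier.
So when $\chi$ increases to $1$, $b^\top Hb$ increases to the left-hand side of
\eqref{eq:expand}. The unit vectors of $E\cap\ker F(\Sigma)$ form a compact set.
We can therefore fix $\chi$, $\eta>0$ and an open neighbourhood $U$ of this set in
the unit sphere of $E$ such that
\begin{equation}\label{eq:H}
b^\top Hb\geq(1+2\eta)\tr F(\Sigma)\;b^\top Q(T(\Sigma))\,b
\quad\text{for }b\in U.
\end{equation}

Let $\eps=\kappa(\Sigma_0)$, which tends to $0$. Write $z^k=y^k+\sqrt\eps\,\xi^k$
with independent $y^k\sim\cN(0,\Sigma_0-\eps Q(\Sigma_0))$ and
$\xi^k\sim\cN(0,Q(\Sigma_0))$. Put $w_k=(\chi(y^k,\xi^k)/d)^{1/2}$ and define two
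vectors of $\dR^d$ by
\[
a(b)=\big(w_k\,b\cdot\psi(y^k)\big)_{k\leq d},\qquad
v(b)=\big(w_k\,b\cdot J(y^k)\xi^k\big)_{k\leq d}.
\]
Uniformly on the support of $\chi$, we have
$\psi(y+\sqrt\eps\,\xi)=\psi(y)+\sqrt\eps\,(J(y)\xi+o(1))$. Let $\Pi$ be the
orthogonal projection of $\dR^d$ on $\{a(b):b\in E\}$, whose dimension is at most
$m$. Uniformly in the unit vector $b$,
\[
(b^\top Sb)^{1/2}\geq|a(b)+\sqrt\eps\,v(b)|-o(\sqrt\eps)
\geq\sqrt\eps\,\big(|v(b)|-|\Pi v(b)|-o(1)\big).
\]
Changing the signs of the $\xi^k$ does not modify $\Pi$, and the coordinates of
$v(b)$ are $O(d^{-1/2})$. Averaging over the signs gives
$\dE|\Pi v(b)|^2=\dE\sum_k\Pi_{kk}v_k(b)^2=O(1/d)$. By the law of large numbers
for bounded variables, $|v(b)|^2\to b^\top Hb$ in probability. Both limits are
uniform in $b$, since $v$ is linear. Hence
\[
b^\top Sb\geq\eps\,\big(b^\top Hb-o(1)\big)
\]
in probability, uniformly in $b$. Moreover, $S\to F(\Sigma)$ and
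$\Sigma_1\to T(\Sigma)$ in probability by \eqref{eq:lln}. With probability
tending to $1$, we thus have
\[
b^\top Sb\geq(1+\eta)\,\eps\,\tr S\;b^\top Q(\Sigma_1)\,b
\]
for all unit vectors $b\in E$. For $b\in U$ this follows from \eqref{eq:H}. For
$b\notin U$ it holds because $b^\top F(\Sigma)b$ is bounded below. This proves
\eqref{eq:claim}.

\emph{Step 2.} As $\dE R^4$ is bounded, \eqref{eq:claim} gives
$\limsup\dE R^2<1$ along any such sequence. It follows that there are $\rho_0<1$,
$\delta>0$ and $d_1$ such that
\[
\dE_\Sigma R^2\leq\rho_0\quad\text{whenever}\quad
d\geq d_1,\quad 0<\lambda(\Sigma)\leq\delta,\quad
\mathrm{dist}(\Sigma,T(\cS))\leq\delta.
\]
Otherwise, counterexamples with $\rho_0\to1$, $\delta\to0$ and $d_1\to\infty$ would
have a subsequence contradicting Step~1, since $T(\cS)$ is compact.

\emph{Step 3.} Let $V=\kappa^{-2}$ at distance at most $\delta$ from $T(\cS)$, and
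$V=2A\kappa^{-2}$ elsewhere. By \eqref{eq:lln}, $\Sigma_1$ is in the second region
with probability $O(1/d)$, uniformly in $\Sigma$. The Cauchy--Schwarz inequality
gives
\[
KV(\Sigma)\leq\kappa(\Sigma)^{-2}\big(\dE_\Sigma R^2+Cd^{-1/2}\big),
\qquad \dE_\Sigma R^2\leq A.
\]
This is at most $(\frac12+Cd^{-1/2})V(\Sigma)$ in the second region. In the first
region, it is at most $(\rho_0+Cd^{-1/2})V(\Sigma)$ if $\lambda(\Sigma)\leq\delta$,
and it is bounded if $\lambda(\Sigma)>\delta$.
\end{proof}

\section{Expansion at the singular matrices}\label{se:expansion}

This section contains the proof of the following statement.

\begin{prop}\label{pr:expand}
In each case of Theorem~\ref{th:ergodic}, the activation is expanding.
\end{prop}

We fix a singular $\Sigma\in T(\cS)$ and a unit vector $b\in E$ with
$F(\Sigma)b=0$, and we let $z\sim\cN(0,\Sigma)$. By continuity,
\begin{equation}\label{eq:null}
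\sum_ib_i\phi(u_i)=0\quad\text{for every nonzero $z$ in the range of $\Sigma$.}
\end{equation}
The expansion comes from the factor $1/|z|$ in \eqref{eq:J}. As $\dE|z|^2=1$ and
$|z|$ is not constant, Jensen's inequality gives $\dE|z|^{-2}>1$. This quantity is
lower semicontinuous on the compact set $\cS$, by Fatou's lemma. So there is a
finite $\theta=\theta(n)$ such that
\begin{equation}\label{eq:theta}
\dE|z|^{-2}\geq\theta>1\quad\text{for every covariance in }\cS.
\end{equation}

\subsection{Small ranks and nearly linear activations}

At a point $z\in\Omega$, the equalities $b\cdot\psi(z)=0$ and $J(z)^\top b=0$
would give $d\Psi(z)^\top b=0$, contrary to Lemma~\ref{le:ball}. The integrand in
\eqref{eq:expand} is thus almost surely positive. It is also homogeneous of degree
$-2$. If $\Sigma$ has rank at most $2$, its expectation is infinite and
\eqref{eq:expand} holds for any $Q$. This proves case (d). From now on, $\Sigma$
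has rank at least $3$.

In case (c), take $Q=P$. We have $|Db-b|\leq\delta_n$, and \eqref{eq:null} gives
$|b\cdot\hat z|\leq\delta_n$. Hence $|(P-\hat z\hat z^\top)Db|\geq1-2\delta_n$. The
left-hand side of \eqref{eq:expand} is at least $n\theta(1-2\delta_n)^2$, and the
right-hand side is at most $n(1+\delta_n)^2$. It suffices to take $\delta_n$ small.

\subsection{Leaky rectifiers}

Take again $Q=P$. By Lemma~\ref{le:image}, the coordinates $z_i$ are nonzero linear
forms on the range of $\Sigma$, and any two of them are equal or not proportional.
Group the equal ones into classes. Each hyperplane $\{z_i=0\}$ of the range
contains a point which lies on the hyperplane of no other class. The function
$\sum_kb_k\phi(z_k)$ vanishes identically, so it has no kink at this point. The sum
of the $b_k$ over each class is therefore zero.

Since the entries of $D$ are constant on each class, $Db$ is orthogonal to
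$(1,\dots,1)$ and to $z$. Thus $J(z)^\top b=\sqrt n\,Db/|z|$. The symmetry
$z\mapsto-z$ now gives
\[
\dE|J(z)^\top b|^2=n\,\frac{1+\tau^2}2\,\dE|z|^{-2}
\quad\text{and}\quad
\tr F(\Sigma)\leq\dE|\phi(u)|^2=n\,\frac{1+\tau^2}2 .
\]
Case (a) follows from \eqref{eq:theta}.

\subsection{Odd saturating activations}

In case (b), two close inputs with a large variance lie where $\phi'$ is small,
and their distance may decrease. We show that it still increases relative to their
norm. The tool is a Poincar\'e inequality for one coordinate of a normalized
Gaussian vector, which holds for an arbitrary covariance.

\begin{lem}\label{le:poincare}
Let $z$ be a centred Gaussian vector of $\dR^n$ whose covariance $\Sigma$ has rank
at least $3$, and let $X=z_1/|z|$. For any odd $C^1$ function $f$ on $[-1,1]$,
\[
\dE f(X)^2\leq\Sigma_{11}\,\dE\left[\frac{(1-X^2)f'(X)^2}{|z|^2}\right].
\]
\end{lem}

\begin{proof}
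We may assume that $\sigma=\Sigma_{11}>0$. Let $h(x)=\int_0^xf'(t)^2dt$ and
$k(x)=xh'(x)+h(x)$. Both are odd and nonnegative on $[0,1]$. As in the classical
proof of the one-dimensional Gaussian inequality, $f(x)^2\leq xh(x)$ by the
Cauchy--Schwarz inequality. The gradient of $h(X)/|z|$ is
$(h'(X)e_1-k(X)\hat z)/|z|^2$, which is integrable because the rank is at least
$3$. A Gaussian integration by parts gives
\[
\dE[Xh(X)]=\sigma\,\dE\left[\frac{h'(X)-Xk(X)}{|z|^2}\right]
-\dE\left[\frac{k(X)}{|z|^3}\,a\cdot y\right],
\]
where $y=(z_2,\dots,z_n)$ and $a=(\Sigma_{12},\dots,\Sigma_{1n})$. Since
$xk(x)\geq x^2h'(x)$, it remains to see that the last expectation is nonnegative.

Given $z_1$, the vector $y$ is Gaussian with mean $z_1a/\sigma$. Choose an
orthonormal basis of $\dR^{n-1}$ in which its coordinates $y_j$ are conditionally
independent, and let $a_j$ be the coordinates of $a$. The weight $k(X)/|z|^3$ has
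the sign of $z_1$ and is an even function of each $y_j$. Now, if $Y$ is a real
Gaussian variable and $w\geq0$ is even, then $\dE[Y]\,\dE[Yw(Y)]\geq0$. So each
term $a_jy_j$ of $a\cdot y$ gives a nonnegative contribution.
\end{proof}

We next identify the relations \eqref{eq:null}.

\begin{lem}\label{le:relations}
In case (b), we have $z\cdot Db=0$ on the range of $\Sigma$.
\end{lem}

\begin{proof}
On the unit sphere of the range, each $u_i$ is a linear form in $\hat z$. Discard
the zero forms, and write the others as $u_i=s_i\,w_a\cdot\hat z$ for $i\in I_a$,
where $s_i\neq0$ and the unit vectors $w_a$ span distinct lines. With
$f_a(x)=\sum_{i\in I_a}b_i\phi(s_ix)$, Equation~\eqref{eq:null} reads
$\sum_af_a(w_a\cdot\hat z)=0$.

Let $p_k$ be the Gegenbauer polynomials of this sphere, with $p_k(1)=1$. We use
two classical facts (see \cite[Chapter 2]{AH}). The projection of
$f_a(w_a\cdot\hat z)$ on the spherical harmonics of degree $k$ is
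$c_{a,k}\,p_k(w_a\cdot\hat z)$, where the $c_{a,k}$ are the coefficients of $f_a$
in the basis $(p_k)$. And as the sphere has dimension at least $2$, $p_k(x)\to0$ for
$|x|<1$.

Thus $\sum_ac_{a,k}\,p_k(w_a\cdot w_{a'})=0$ for all $a'$, and the matrix of this
system tends to the identity. So $c_{a,k}=0$ for large $k$, and $f_a$ is a
polynomial on $[-1,1]$. Since $\phi$ has infinitely many nonzero Taylor
coefficients at $0$, we get $\sum_{i\in I_a}b_is_i^k=0$ for infinitely many odd
$k$. Taking the values of $|s_i|$ in decreasing order, we find that the sum of
$b_i\operatorname{sign}(s_i)$ over $\{i\in I_a:|s_i|=s\}$ vanishes for each $s>0$.
Hence $\sum_ib_if(u_i)=0$ for every odd function $f$. It remains to take
$f(x)=x\phi'(x)$.
\end{proof}

We choose $Q(\Sigma)=\diag(\Sigma_{11}+s,\dots,\Sigma_{nn}+s)$, with $s>0$ to be
fixed. By Lemma~\ref{le:relations}, $J(z)^\top b=\sqrt n\,Db/|z|$. With
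$N_i=n\,\dE[\phi'(u_i)^2/|z|^2]$ and $F=F(\Sigma)$, inequality \eqref{eq:expand}
will follow from
\begin{equation}\label{eq:goal}
(\Sigma_{ii}N_i-F_{ii})+s\,(N_i-\tr F)>0\quad\text{for all }i.
\end{equation}
Apply Lemma~\ref{le:poincare} to the $i$-th coordinate and to
$f(x)=\phi(\sqrt n\,x)$. Since $\dE|z|^4\leq3$,
\[
\Sigma_{ii}N_i-F_{ii}\geq c\,\Sigma_{ii}\,\dE\frac{z_i^2}{|z|^4}
\geq c\,\Sigma_{ii}\,\frac{(\dE|z_i|)^2}{\dE|z|^4}\geq c_1\Sigma_{ii}^2,
\]
where $c_1>0$ depends only on $n$ and $\phi$.

Let $Z=n\phi'(0)^2$, so that $\tr F\leq Z$. The function $N_i$ is lower
semicontinuous on $\cS$, and $N_i\geq\theta Z$ where $\Sigma_{ii}=0$. By
compactness, there is $\sigma_1>0$ such that $N_i>Z$ whenever
$\Sigma_{ii}\leq\sigma_1$. In that case, \eqref{eq:goal} holds for any $s>0$. If
$\Sigma_{ii}>\sigma_1$, it holds for $s=c_1\sigma_1^2/(2Z)$. This ends the proof of
Proposition~\ref{pr:expand}.

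\section{Convergence in total variation}\label{se:tv}

\subsection{Coupling two networks in one layer}

Two copies of the chain coalesce as soon as they use the same Gaussian vectors.

\begin{lem}\label{le:overlap}
If $\Sigma,\tilde\Sigma\in\cS$ and
$\lambda(\Sigma),\lambda(\tilde\Sigma)\geq\lambda_0>0$, then
\[
\TV{K(\Sigma,\cdot)-K(\tilde\Sigma,\cdot)}\leq
1-\frac12\exp\left(-\frac{d\,|\Sigma-\tilde\Sigma|^2}{8\lambda_0^2}\right).
\]
\end{lem}

\begin{proof}
Let $p$ and $\tilde p$ be the two densities of $(z^1,\dots,z^d)$ on $E^d$, and let
$f=-\log\det$ on the operators of $E$. The Hessian of $f$ is at most
$\lambda_0^{-2}$ on the segment $[\Sigma,\tilde\Sigma]$, so that
\[
-\log\int\sqrt{p\tilde p}=\frac d2\left(\frac{f(\Sigma)+f(\tilde\Sigma)}2
-f\Big(\frac{\Sigma+\tilde\Sigma}2\Big)\right)
\leq\frac{d\,|\Sigma-\tilde\Sigma|^2}{16\lambda_0^2}.
\]
We conclude with $\int\min(p,\tilde p)\geq\frac12(\int\sqrt{p\tilde p})^2$.
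\end{proof}

We use Harris' theorem in the form of Hairer and Mattingly \cite{HM}, and recall
their argument to display the constants.

\begin{lem}\label{le:harris}
Let $K$ be a Markov kernel on a Polish space and $V\geq0$ a finite function with
$KV\leq\rho V+A$, where $\rho<1\leq A$. Assume that, for some $p>0$,
$\TV{K(x,\cdot)-K(y,\cdot)}\leq1-p$ whenever $V(x)+V(y)\leq4A/(1-\rho)$. Then $K$
has a unique invariant law $\pi$, and
\[
\TV{K^\ell(x,\cdot)-\pi}\leq\Big(V(x)+\frac2{1-\rho}\Big)r^\ell,
\qquad r=1-\frac{p(1-\rho)}4.
\]
\end{lem}

\begin{proof}
Let $\beta=p/(4A)$. For $x\neq y$, set $v=V(x)+V(y)$ and consider the distance
$1+\beta v$ between $x$ and $y$. After one step of a maximal coupling, the mean
distance is at most $1-p/2+\rho\beta v$ if $v\leq4A/(1-\rho)$. Otherwise it is at
most $1+\frac{1+\rho}2\beta v$, and then $\beta v\geq p$. In both cases it is at
most $r(1+\beta v)$. The associated Wasserstein distance is a weighted total
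variation distance, which is complete on the laws that integrate $V$. Hence $K$ has
a fixed point $\pi$, and $\int V\,d\pi\leq A/(1-\rho)$. The bound follows, and it
implies uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ergodic}]
Propositions~\ref{pr:drift} and~\ref{pr:expand} provide $V$, comparable to
$\lambda^{-2}$, with $KV\leq\rho V+C$. Iterating gives \eqref{eq:moment}. On a
sublevel set of $V$, the eigenvalue $\lambda$ is bounded below. By
Lemma~\ref{le:overlap}, we can apply Lemma~\ref{le:harris} on $\cS^\circ$ with
$p=\frac12e^{-Cd}$. This gives \eqref{eq:tv}.
\end{proof}

\subsection{A rate which does not depend on the width}

By Lemma~\ref{le:overlap}, the coupling succeeds with a probability of order $1$
when the two states are at distance $O(d^{-1/2})$. We therefore bring them to this
distance first, and try to merge them afterwards. This is the principle of one-shot
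coupling \cite{RR,BCGMZ}. As in \cite{BCGMZ}, the distance is multiplied by a weight
which takes over in the region where the distance alone does not contract.

\begin{lem}\label{le:stable}
If $\delta_n$ is small enough, then $T$ is globally stable in case (c).
\end{lem}

\begin{proof}
Let $T_0$ be the map of the linear activation, whose behaviour is known from
\cite{Y}. It preserves the eigenvectors and sends the eigenvalues
$\lambda_1,\dots,\lambda_m$ to
\[
\mu_i=\frac12\int_0^\infty\frac{\lambda_i}{1+s\lambda_i}
\prod_{k=1}^m(1+s\lambda_k)^{-1/2}\,ds .
\]
If $\lambda_i>\lambda_j>0$, then $1<\mu_i/\mu_j<\lambda_i/\lambda_j$. The condition
number is thus a strict Lyapunov function, and $T_0^\ell\to P/m$ uniformly on compact
subsets of $\cS^\circ$. The same formula shows that the differential of $T_0$ at
$P/m$ is $\frac m{m+2}$ times the identity.

We claim that there is $\lambda_0>0$, depending only on $n$, such that if
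$\delta_n$ is small enough,
\begin{equation}\label{eq:repel}
\lambda(T(\Sigma))\geq\tfrac{1+\theta}2\,\lambda(\Sigma)
\quad\text{whenever }\lambda(\Sigma)\leq\lambda_0 .
\end{equation}
Otherwise, \eqref{eq:repel} fails for some activations $\phi_j$ with
$\sup_I|\phi_j'-1|\to0$ and some states $\Gamma_j\to\Gamma$ with
$0<\eps_j=\lambda(\Gamma_j)\to0$. Let $b_j$ be a unit eigenvector of
$F_j(\Gamma_j)$ for its smallest eigenvalue on $E$. We may assume that $b_j\to b$.
Since $b_j^\top F_j(\Gamma_j)b_j\to0$, we have $\Gamma b=0$.

Let $g,g',g''$ be independent with law $\cN(0,P)$. Set
$y_j=(\Gamma_j-\eps_jP)^{1/2}g''$, which converges to $y=\Gamma^{1/2}g''$. Bounding a
second moment from below by a conditional variance gives
\[
\frac{b_j^\top F_j(\Gamma_j)b_j}{\eps_j}\geq\frac12\,\dE\left[\left(
b_j\cdot\frac{\psi_j(y_j+\sqrt{\eps_j}\,g)-\psi_j(y_j+\sqrt{\eps_j}\,g')}
{\sqrt{\eps_j}}\right)^2\right].
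\]
The scalar product converges almost surely to $\sqrt n\,b\cdot(g-g')/|y|$. By
Fatou's lemma and \eqref{eq:theta}, the lower limit of the left-hand side is at least
$n\theta$. As $\tr F_j(\Gamma_j)\to n$, this is a contradiction.

By \eqref{eq:repel}, every orbit in $\cS^\circ$ visits the compact set
$\{\lambda\geq\lambda_0\}$. On $\cS^\circ$, $F$ is the integral of $\psi\psi^\top$
against the density of $\hat z$, which is smooth in $\Sigma$. Hence $T$ is smooth,
and it tends to $T_0$ in $C^1$ on compact sets as $\delta_n\to0$. We can thus choose a
small closed ball around $P/m$ and an integer $L$ such that, for $\delta_n$ small,
$T$ is a strict contraction of this ball and $T^L$ maps $\{\lambda\geq\lambda_0\}$
into it.
\end{proof}

By symmetry, the fixed point is $P/m$ if the network is centred or if $\phi$ is odd.

\begin{proof}[Proof of Theorem~\ref{th:uniform}]
Assume that $T$ is globally stable. Let $\lambda_*=\lambda(\Sigma_*)$ and
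\[
\Delta(\Sigma)=\frac{|\Sigma-\Sigma_*|}{\lambda(\Sigma)},
\qquad\text{so that}\qquad
|\Sigma-\Sigma_*|\leq\Delta(\Sigma)\leq\frac2{\lambda(\Sigma)} .
\]
We show that there is an integer $L$, independent of $d\geq d_0$, such that
\begin{equation}\label{eq:contract}
K^L\Delta\leq\tfrac12\Delta+Cd^{-1/2}.
\end{equation}
By \eqref{eq:moment} and the Cauchy--Schwarz inequality, there is $C_1$ such that
for all $L$,
\begin{equation}\label{eq:cs}
K^L\Delta(\Sigma)\leq C_1\Big(1+\frac{\rho^{L/2}}{\lambda(\Sigma)}\Big)
\big(\dE_\Sigma|\Sigma_L-\Sigma_*|^2\big)^{1/2}.
\end{equation}
Fix $\lambda_1=\lambda_*\min(1/2,1/(16C_1))$. If $\lambda(\Sigma)<\lambda_1$, then
$\Delta(\Sigma)\geq\lambda_*/(2\lambda(\Sigma))\geq8C_1$. The last factor of
\eqref{eq:cs} is at most $2$, so $K^L\Delta(\Sigma)\leq\frac12\Delta(\Sigma)$ as soon
as $\rho^{L/2}\leq\lambda_1$.

On the compact set $\{\lambda\geq\lambda_1\}$, global stability gives
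$|T^L(\Sigma)-\Sigma_*|\leq|\Sigma-\Sigma_*|/(4C_1)$ for large $L$. Fix $L$ satisfying
both requirements. The map $T$ preserves $\cS^\circ$ by Lemma~\ref{le:ball}, and it is
smooth there and bounded. So $|T(\Gamma)-T(\Gamma')|\leq C|\Gamma-\Gamma'|$ for
$\Gamma\in\cS$ and $\Gamma'$ in a given compact subset of $\cS^\circ$. An induction
based on \eqref{eq:lln} gives $\dE_\Sigma|\Sigma_L-T^L(\Sigma)|^2\leq C/d$ when
$\lambda(\Sigma)\geq\lambda_1$. Inserting these two bounds in \eqref{eq:cs} proves
\eqref{eq:contract}.

Now apply Lemma~\ref{le:harris} to $K^L$ and $V=\sqrt d\,\Delta$. Two points of the
relevant sublevel set are within $Cd^{-1/2}$ of $\Sigma_*$, and they satisfy
$\lambda\geq\lambda_*/2$ if $d$ is large. Lemma~\ref{le:overlap} gives a value of $p$
which does not depend on $d$. As the distance to $\pi_d$ is nonincreasing in $\ell$,
the first inequality follows. For the second, write $\ell=kL+j$ with $0\leq j<L$. Then
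\eqref{eq:contract} and \eqref{eq:moment} give
\[
\dE_\Sigma\Delta(\Sigma_\ell)\leq2^{-k}\,\dE_\Sigma\Delta(\Sigma_j)+Cd^{-1/2}
\leq C2^{-k}\lambda(\Sigma)^{-1}+Cd^{-1/2}. \qedhere
\]
\end{proof}

\section{The case of the rectifier}\label{se:relu}

Let the network be centred and $\phi(x)=\max(x,0)$. The map $\psi$ is still
continuous and nonzero on $E\setminus\{0\}$, so the chain is well defined on $\cS$.
But Lemma~\ref{le:ball} fails, because two distinct inputs can merge in one layer.
The clustering of a batch under centring and rectification has been studied in
\cite{NBGK}, for a model without rescaling.

\begin{proof}[Proof of Theorem~\ref{th:relu}]
Given $\Sigma$, write $i\sim j$ if $z_i=z_j$ almost surely for
$z\sim\cN(0,\Sigma)$. Equivalent indices remain equivalent at the next layer. There
are always at least two classes, since $\Sigma\neq0$. If there are exactly two, say
$A$ and its complement, then $\Sigma$ is the orthogonal projection $\Sigma^A$ on the
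line spanned by $P\one_A$. This state is absorbing.

Suppose that there are at least three classes, and take an index in three of them.
Two of the corresponding coordinates of $z$ are both nonnegative or both nonpositive.
By the symmetry $z\mapsto-z$, one of the three pairs $i,j$ satisfies
$\dP(z_i\leq0,\ z_j\leq0)\geq1/6$. With probability at least $6^{-d}$, this event
occurs at all the neurons, and then the classes of $i$ and $j$ merge. At most $n-2$
mergers are needed, which gives the bound on the absorption time.

Now fix $A=\{i,j\}$, which is a proper subset of the batch since $n\geq3$. Build the
chains for all initial states from the same standard Gaussian vectors $g^{\ell,k}$, by
taking $z^k=\Sigma_\ell^{1/2}g^{\ell,k}$ at layer $\ell$. Let $\Sigma_0\to\Sigma^A$
along a sequence in $\cS^\circ$. By continuity, $\Sigma_\ell\to\Sigma^A$ almost surely
for each $\ell$. The events
\[
\big\{(\Sigma^Ag^{\ell,k})_i<0\text{ for all }k\leq d\big\},\qquad\ell\geq0,
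\]
are independent and have probability $2^{-d}$, so one of them occurs. The $i$-th and
$j$-th coordinates of $\Sigma^Ag^{\ell,k}$ are equal. Hence $i\sim j$ after that layer
as soon as $\Sigma_0$ is close enough to $\Sigma^A$. The probability that $i\sim j$ in
the final state therefore tends to $1$.

If the law of the final state were the same for all $\Sigma_0\in\cS^\circ$, every pair
of indices would be almost surely equivalent in it. This is impossible, since there
are at least two classes.
\end{proof}

\end{document}
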